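\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,mathtools,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rema}{Remark}
\newtheorem{exa}{Example}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\En{\mathcal{E}}
\def\B{\mathcal{B}}
\def\f{\mathbf{f}}
\def\l{\lambda}
\def\ii{\mathrm{i}}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Recurrence and transience of continuous-time conservative random walks with an arbitrary rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle moves at unit speed in $\R^d$, $d\ge2$, and resamples its direction at rate $\l(t)$, either among the coordinate directions or on the whole sphere (random flights). Bhattacharya and Volkov proved transience for power-law rates and for $\l(t)=(\ln t)^{-\beta}$, $\beta>2$. We classify random flights for every rate, assuming no monotonicity, boundedness or regularity. The walk converges, escapes to infinity, or has a dense path, and in the plane a series of capacities separates the last two cases. For the orthogonal model we also give a necessary and sufficient condition for every rate, in a less explicit form. For regular rates the two models obey the same integral test, whose critical exponent is $\beta=1$. For irregular rates they can have different types.
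\end{abstract}

\noindent
{\bf AMS subject classification}: 60G50, 60J45, 60F20

\noindent
{\bf Keywords}: Random flight, conservative random walk, capacity, Wiener's test, zero-one law, recurrence, transience

\section{Introduction}
The conservative random walk of Engl\"ander and Volkov~\cite{EV} moves on $\Z^d$ and resamples its direction at time $n$ with a given probability $p_n$. They showed that in the plane it is recurrent for constant $p_n$ and transient for polynomially decaying $p_n$. Bhattacharya and Volkov~\cite{BV} studied two continuous-time versions, in which the direction is resampled at rate $\l(t)$. For both versions and all $d\ge2$ they proved transience when $\l(t)=t^{-\alpha}$, $0<\alpha<1$, and when $\l(t)=(\ln t)^{-\beta}$, $\beta>2$. They left open whether transience and recurrence are zero-one events, and whether recurrence can depend on the size of the target \cite[Remark~1]{BV}.

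Recurrence has been studied for several related processes, including persistent walks~\cite{CLOR}, planar Markov random walks~\cite{HP} and lattice walks with non-identically distributed steps~\cite{Beck,BV2}. Closest to our approach are Lamperti's form of Wiener's test~\cite{La} and the work of Benjamini, Pemantle and Peres~\cite{BPP}. The latter uses a capacity on the time axis to decide whether a countable Markov chain returns to its starting point infinitely often within a given set of times. We borrow this idea, together with the first-entrance and second-moment arguments behind it. The difficulty in our setting is that for a general rate there is no local limit theorem, since a few flights may dominate the displacement on any number of scales.

We now recall the two models of~\cite{BV}.
\\[3mm]
\noindent
{\bf Model A (orthogonal model).} Let $\l\ge0$ be a measurable function such that $\Lambda(t)=\int_0^t\l(u)\dd u$ is finite for each $t$ and tends to infinity. Put $\tau_0=0$, and let $\tau_1<\tau_2<\dots$ be a Poisson process of rate $\l$. Independently, let $\f_0,\f_1,\dots$ be i.i.d.\ and uniform on $\{\pm{\bf e}_1,\dots,\pm{\bf e}_d\}$. Set
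$$
\f(t)=\f_k\quad\text{for }\tau_k\le t<\tau_{k+1},\qquad Z(t)=\int_0^t\f(u)\dd u .
$$
The $k$th \emph{flight} starts at $W_k=Z(\tau_k)$ and has length $a_k=\tau_{k+1}-\tau_k$.
\\[3mm]
\noindent
{\bf Model B (random flights).} The construction is the same, with $\f_k$ uniform on the unit sphere of $\R^d$.

\begin{defn}
The walk is \emph{transient} if $|Z(t)|\to\infty$. It is \emph{$\rho$-recurrent} if it visits $[-\rho,\rho]^d$ at arbitrarily large times, and \emph{fully recurrent} if it visits every open ball at arbitrarily large times.
\end{defn}

In both models, $\E[\f(u)\cdot\f(v)]$ is the probability that there is no Poisson point between $u$ and~$v$. Hence
\begin{align}\label{eq:V}
V(s,t):=\E|Z(t)-Z(s)|^2=\int_s^t\!\!\int_s^t e^{-|\Lambda(u)-\Lambda(v)|}\dd u\dd v .
\end{align}
Write $V(t)=V(0,t)$. Define the energy of a measure $\mu$ on the time axis, and the capacity of a time interval $I$, by
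$$
\En(\mu)=\iint\frac{\mu(\mathrm ds)\,\mu(\mathrm dt)}{1+V(s,t)},\qquad
\frac1{\Cp I}=\inf\{\En(\mu):\ \mu\text{ is a probability measure on }I\}.
$$

Our main result is a classification of Model B for \emph{every} rate. If $V(\infty)<\infty$, then $Z(t)$ converges a.s.\ (Lemma~\ref{lem:Q}). If $V(\infty)=\infty$ and $d\ge3$, then it is transient a.s.\ (Theorem~\ref{th:B3}). If $V(\infty)=\infty$ and $d=2$, define $t_n$ by $t_1=0$ and $V(t_n,t_{n+1})=n$. Theorem~\ref{th:main} states that the walk is then a.s.\ fully recurrent or a.s.\ transient according as
\begin{align}\label{eq:main}
\sum_{n}\frac{\Cp[t_n,t_{n+1}]}{n}\;\P\left(|Z(t_n)|\le\sqrt n\right)
\end{align}
diverges or converges.

The first two statements also hold in Model A (Lemma~\ref{lem:Q} and Theorem~\ref{th:A3}). In the plane, under mild regularity conditions, both models obey a Wiener test that involves only~\eqref{eq:V} (Theorem~\ref{th:W}). In particular, for $\l(t)=(\ln t)^{-\beta}$, $\beta\ge 0$, they are transient if $\beta>1$ and fully recurrent if $\beta\le1$ (Corollary~\ref{cor:int}). For the planar Model A with an arbitrary rate, Theorem~\ref{th:Martin} gives a necessary and sufficient condition for transience. That condition is variational and involves two-time probabilities, so it is less explicit than~\eqref{eq:main}.

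\begin{rema}
Three examples show why the results take this form. In Model A, $\rho$-recurrence need not be a zero-one event, so Theorem~\ref{th:main} does not extend to it (Example~\ref{ex:01}). The two models can have different types for the same rate (Example~\ref{ex:AB}). Finally, the simpler test of Theorem~\ref{th:W} is false for general rates even in Model B (Example~\ref{ex:W}).
\end{rema}

\section{Preliminaries}
We write $|x|$ for the Euclidean norm, $|I|$ for the length of an interval, and $V(I)=V(s,t)$ if $I$ has endpoints $s,t$. Two intervals \emph{overlap} if their intersection has positive length. Fix $\rho>0$ and $z\in\R^d$. Positive constants $c,C$ may depend on $d,\l,\rho,z$ and may change from line to line; $x\asymp y$ means $cy\le x\le Cy$. Let
$$
H(I)=\{|Z(t)|\le\rho\text{ for some }t\in I\},\qquad g_r(s,t)=\P(|Z(t)-Z(s)|\le r),
$$
and $\F_t=\sigma(\f(u):u\le t)$. The process $(t,Z(t),\f(t))$ is strong Markov, and the symmetries of each model act transitively on the directions. Therefore, for any stopping time $\zeta$,
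\begin{align}\label{eq:sym}
\P(|Z(t)-Z(\zeta)|\le r\mid\F_\zeta)=g_r(\zeta,t)\quad\text{on }\{\zeta\le t\}.
\end{align}

Let $u_j=\min\{t:\Lambda(t)=j\}$. We call $\Delta_j=[u_{j-1},u_j)$, $j\ge1$, the \emph{cells}, and put $\ell_j=|\Delta_j|$. By~\eqref{eq:V}, $V$ is continuous and superadditive over adjacent intervals, $\sqrt V$ is a metric, and $V(I)\le|I|^2$. The integrand in~\eqref{eq:V} is at least $e^{-1}$ on $\Delta_j\times\Delta_j$ and at most $e^{1-|i-j|}$ on $\Delta_i\times\Delta_j$, so
\begin{align}\label{eq:cells}
e^{-1}\sum_j|\Delta_j\cap I|^2\le V(I)\le 6\sum_j|\Delta_j\cap I|^2 .
\end{align}

\begin{lemma}\label{lem:Q}
Let $Q(I)=\sum_k|[\tau_k,\tau_{k+1}]\cap I|^2$. Then $\E[1/Q(I)]\le12/V(I)$. If $V(\infty)<\infty$, then $Z(t)$ converges a.s. If $V(\infty)=\infty$, then $\sum_k a_k^2=\infty$ a.s.
\end{lemma}
\begin{proof}
Let $b_j=|\Delta_j\cap I|$, and let $n_j$ be the number of flights overlapping $\Delta_j$, so that $\E n_j=2$. Two applications of the Cauchy--Schwarz inequality give
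$$
Q(I)\ge\sum_j \frac{b_j^2}{n_j}\ge\frac{(\sum_j b_j^2)^2}{\sum_j n_jb_j^2}.
$$
With~\eqref{eq:cells}, this proves the first claim, and hence the last. Conditioning on the Poisson points shows that $\E Q(I)=V(I)$. So if $V(\infty)<\infty$, then a.s.\ $\sum a_k^2<\infty$, which implies that $W_k$ converges and $a_k\to0$.
\end{proof}

From now on we assume that $V(\infty)=\infty$. Put $S_\mu(R)=(\mu\otimes\mu)\{(s,t):V(s,t)\le R^2\}$. Then
\begin{align}\label{eq:dyadic}
\En(\mu)\asymp\sum_{R=1,2,4,\dots}R^{-2}S_\mu(R).
\end{align}
If $R^2\le V(I)$, then $I$ can be cut into at most $2V(I)/R^2$ intervals with $V\le R^2$. Thus $S_\mu(R)\ge R^2/(2V(I))$ for every probability measure $\mu$ on $I$. This gives the first of the following bounds, and cutting $I$ into intervals of length at most one gives the second:
\begin{align}\label{eq:cap}
\Cp I\le\frac{CV(I)}{\ln V(I)}\quad\text{if }V(I)\ge2,\qquad\qquad \Cp I\le2(|I|+1).
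\end{align}
Capacity is monotone and, since the kernel is non-negative, subadditive. For each compact interval $I$ we fix a measure $\mu_I$ on $I$ with total mass $\Cp I$ and energy at most $2\Cp I$.

\emph{For the rest of this section $d=2$, and we consider either Model B with any rate, or Model~A with a rate satisfying}
\begin{align}\label{eq:R}
\delta:=\inf_j\int_{\Delta_j}\min\{\l(t),1/\ell_j\}\dd t>0 .
\end{align}
This condition says that the rate is not concentrated on a tiny part of a cell.

For $\theta\in\R^2$ and $s\le t$ we use the usual Fourier operators (see e.g.~\cite{HP}),
$$
U_{s,t}(\theta)h(v)=\E\left[e^{\ii\theta\cdot(Z(t)-Z(s))}h(\f(t))\mid\f(s)=v\right].
$$
They satisfy $U_{s,t}U_{t,u}=U_{s,u}$, and they are contractions on both $L^2$ and $L^\infty$ of the uniform law on directions. Let $\|U\|$ be the larger of the two operator norms. The mean of $U_{s,t}(\theta)1$ is the characteristic function $\varphi_{s,t}(\theta)$ of $Z(t)-Z(s)$, which is real by symmetry. In Model B a flight of length $a$ has characteristic function $J_0(a|\theta|)$, and by \cite[Claim~2]{BV} this Bessel function satisfies
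\begin{align}\label{eq:Bes}
|J_0(x)|\le(1+x^2)^{-1/4},\qquad x\ge0.
\end{align}

\begin{lemma}\label{lem:U}
\begin{itemize}
\item[(a)] For $j\ge2$ we have $\|U_{u_{j-2},u_{j+1}}(\theta)\|\le1-c\min\{1,\ell_j^2|\theta|^2\}$.
\item[(b)] Suppose that $[s,t]$ contains $i$ non-overlapping intervals, each with $V\ge R^2$, and that no cell overlaps more than two of them. Then
$$
\|U_{s,t}(\theta)\|\le C\left(e^{-ciR^2|\theta|^2}+e^{-ci}\right).
$$
\item[(c)] If $\ell_j|\theta|\le1/8$ for all cells overlapping $[s,t]$, then $\varphi_{s,t}(\theta)>0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) With probability $e^{-3}$, each of $\Delta_{j-1},\Delta_j,\Delta_{j+1}$ contains exactly one Poisson point. Condition on this event and on the two outer points, and let $\gamma$ be the characteristic function at $\theta$ of the displacement between these points. The conditional operator has norm at most $|\gamma|$, and the operator conditioned on the complementary event is a contraction. So it suffices to bound $|\gamma|$.

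In Model B, one of the two flights has length at least $\ell_j/2$, and~\eqref{eq:Bes} applies. In Model A we use a reversal, as in~\cite{BV}. Choose a coordinate vector ${\bf e}$ such that $u=2\theta\cdot{\bf e}$ has $|u|\ge|\theta|$. With probability $1/16$ the two directions are ${\bf e},-{\bf e}$. The middle point has density $\l$ on $\Delta_j$, so for some $\phi\in\R$,
$$
1-|\gamma|\ge\frac1{16}\int_{\Delta_j}(1-\cos(ut-\phi))\,\l(t)\dd t .
$$
Let $\eta=\frac{\delta}{10}\min\{1,|u|\ell_j\}$. The set of $t\in\Delta_j$ for which $ut-\phi$ is within $\eta$ of $2\pi\Z$ has measure at most $\big(\frac{|u|\ell_j}{2\pi}+2\big)\frac{2\eta}{|u|}\le\delta\ell_j/2$. By~\eqref{eq:R}, the integral is at least $\frac\delta2(1-\cos\eta)$.

(b) Let $D=\sum_j\min\{1,|\Delta_j\cap[s,t]|^2|\theta|^2\}$. All but at most four of the cells overlapping $[s,t]$ lie in $[s,t]$ together with both neighbours. Applying (a) along the best residue class of $j$ modulo~$3$ gives $\|U_{s,t}\|\le Ce^{-cD}$. By~\eqref{eq:cells}, the analogous sum for each of the $i$ intervals is at least $\min\{1,R^2|\theta|^2/6\}$, and these $i$ sums add up to at most $2D$.

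(c) Write $U_{u,t}1=\alpha_u+\beta_u$, where $\alpha_u=\varphi_{u,t}(\theta)$ and $\beta_u$ has mean zero. Let $[u',u)\subset[s,t]$ lie in one cell. Then $\|U_{u',u}(\theta)-U_{u',u}(0)\|\le1/8$. The operator $U_{u',u}(0)$ fixes constants and multiplies mean-zero functions by $e^{\Lambda(u')-\Lambda(u)}$. Hence, if $\|\beta_u\|_2\le\alpha_u$, then
$$
\alpha_{u'}\ge\tfrac34\alpha_u,\qquad\|\beta_{u'}\|_2\le e^{\Lambda(u')-\Lambda(u)}\|\beta_u\|_2+\tfrac14\alpha_u .
$$
It follows that $\|\beta_{u'}\|_2\le\alpha_{u'}$ if $\beta_u=0$ or if $[u',u)$ is a whole cell. Starting from $\alpha_t=1$, $\beta_t=0$ and moving backwards cell by cell, we get $\alpha_s>0$.
\end{proof}

The next lemma is our substitute for a local limit theorem. The two kernels in it need not be comparable pointwise. The proof is in the Appendix.

\begin{lemma}\label{lem:En}
For every $r>0$ and every finite measure $\mu$ on $[0,\infty)$ with bounded support,
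$$
\iint g_r(s,t)\,\mu(\mathrm ds)\,\mu(\mathrm dt)\asymp\En(\mu),
$$
with constants that depend on $r$ but not on $\mu$.
\end{lemma}

Let $\psi$ be a smooth radial probability density that is positive exactly on the open unit disc, and let $\psi_r(x)=r^{-2}\psi(x/r)$. Then
\begin{align}\label{eq:psi}
c\,r^2\psi_r(x)\le{\bf 1}_{\{|x|\le r\}}\le Cr^2\psi_{2r}(x).
\end{align}
Put
$$
\Psi(x)=\psi_\rho(x-z),\qquad p(t)=\E\Psi(Z(t)),\qquad X(\mu)=\int\Psi(Z(t))\,\mu(\mathrm dt).
$$
By~\eqref{eq:sym},
\begin{align}\label{eq:two}
\E\,\Psi(Z(s))\Psi(Z(t))\le Cp(s)\,g_{2\rho}(s,t),\qquad s\le t .
\end{align}

\begin{lemma}\label{lem:hit}
For a compact interval $I$ and a finite measure $\mu$ on $I$,
$$
\P(H(I))\le C\Cp I\cdot\sup_{t\in I}g_{2\rho}(0,t),\qquad \E X(\mu)^2\le C\En(\mu)\sup_{t\in I}p(t).
$$
\end{lemma}
\begin{proof}
The second bound follows from~\eqref{eq:two} and Lemma~\ref{lem:En}. For the first, let $\nu$ be the defective law of the first $t\in I$ with $|Z(t)|\le\rho$, so that $\nu(I)=\P(H(I))$. By~\eqref{eq:sym}, $g_{2\rho}(0,t)\ge\int_{s\le t}g_\rho(s,t)\,\nu(\mathrm ds)$. Integrating against $\nu$ and using Lemma~\ref{lem:En}, we get
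$$
\nu(I)\sup_{t\in I}g_{2\rho}(0,t)\ge c\,\En(\nu)\ge c\,\nu(I)^2/\Cp I .\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:sm}
Suppose that $\sigma\ge1$ and $\|U_{s,t}(\theta)\|\le C(e^{-c\sigma^2|\theta|^2}+\sigma^{-3})$ for all $\theta$. Then, for $r\ge\rho$ and $t'\ge t$,
\begin{gather}
g_r(s,t)\le Cr^2\sigma^{-2},\label{eq:s1}\\
|\E\psi_r(Z(t))-p(t)|\le Cr\sigma^{-3},\qquad|p(t')-p(t)|\le C\sqrt{V(t,t')}\,\sigma^{-3},\label{eq:s2}\\
\Cov\big(\Psi(Z(s)),\Psi(Z(t))\big)\le Cp(s)\big(1+\sqrt{V(s)}\big)\sigma^{-3}.\label{eq:s3}
\end{gather}
\end{lemma}
\begin{proof}
For a random vector $Y$ with characteristic function $\varphi$,
\begin{align}\label{eq:inv}
\E\psi_r(Y+x)=\frac1{(2\pi)^2}\int\hat\psi(r\theta)\,e^{\ii\theta\cdot x}\varphi(\theta)\dd\theta ,
\end{align}
where $\hat\psi$ is Lipschitz and rapidly decreasing. If $|\varphi|\le\|U_{s,t}\|$, this gives
\begin{align}\label{eq:Y}
\E\psi_r(Y)\le C\sigma^{-2},\qquad|\E\psi_r(Y)-\E\psi_\rho(Y+x)|\le C(r+|x|)\sigma^{-3}.
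\end{align}
These bounds apply to $Z(t)$, to $Z(t)-Z(s)$, and to the conditional law of $Z(t)-Z(s)$ given $\F_s$. With~\eqref{eq:psi} they prove~\eqref{eq:s1} and the first part of~\eqref{eq:s2}. Next,
$$
|\varphi_{0,t'}-\varphi_{0,t}|\le\|U_{s,t}\|\,\|U_{t,t'}1-1\|_2\le\|U_{s,t}\|\,|\theta|\sqrt{V(t,t')},
$$
which with~\eqref{eq:inv} proves the second part of~\eqref{eq:s2}. Similarly,
$$
|\varphi_{0,t}-\varphi_{s,t}|=\big|\E\big[(e^{\ii\theta\cdot Z(s)}-1)\,U_{s,t}1(\f(s))\big]\big|\le\|U_{s,t}\|\,|\theta|\sqrt{V(s)},
$$
so $\E\psi_\rho(Z(t)-Z(s))=p(t)+O\big((1+\sqrt{V(s)})\sigma^{-3}\big)$. On $\{\Psi(Z(s))>0\}$ we have $|Z(s)-z|\le\rho$. On this event, \eqref{eq:Y} and~\eqref{eq:sym} show that $\E[\Psi(Z(t))\mid\F_s]=\E\psi_\rho(Z(t)-Z(s))+O(\sigma^{-3})$. This proves~\eqref{eq:s3}.
\end{proof}

We will prove full recurrence as follows. Let $X_n=X(\mu_{I_n})$ for a sequence of intervals $I_n$ moving to infinity, and suppose that
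\begin{align}\label{eq:Cheb}
\sum_n\E X_n=\infty,\qquad\Var\sum_{k\le n}X_k\le C+C\sum_{k\le n}\E X_k\quad\text{for all }n.
\end{align}
Chebyshev's inequality then gives $\sum X_n=\infty$ a.s., so the disc of radius $\rho$ around $z$ is visited at arbitrarily large times. If this holds for every $\rho$ and $z$, the walk is a.s.\ fully recurrent.

\section{Analysis of Model A}
\begin{thm}\label{th:A3}
Let $d\ge3$ and $V(\infty)=\infty$. Then the walk in Model A is transient a.s.
\end{thm}
\begin{proof}
Condition on the Poisson points. By Lemma~\ref{lem:Q}, $B_k(r):=\sum_{l<k}\min\{1,a_l^2/r^2\}\to\infty$. We first show that
\begin{align}\label{eq:box}
\P\Big(W_k\in\prod_{i=1}^d[-r_i,r_i]\Big)\le C\prod_{i=1}^d(1+B_k(r_i))^{-1/2},
\end{align}
following Esseen's proof of the Kolmogorov--Rogozin inequality~\cite{Es}. The left-hand side is at most $C\prod r_i$ times the integral of $|\E e^{\ii\theta\cdot W_k}|$ over $\prod[-1/r_i,1/r_i]$. Since $|\frac1d\sum_i\cos(a\theta_i)|\le\exp(-\frac1{2d}\sum_i\sin^2(a\theta_i))$, the bound splits into factors
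$$
r\int_{|u|\le1/r}\exp\Big(-\frac1{2d}\sum_{l<k}\sin^2(a_lu)\Big)\dd u,
$$
each at most $2$. Put $w_l=\min\{1,a_l^2/r^2\}$ and $B=B_k(r)$. For each $l$ we have $r\int_{|u|\le1/r}\exp(-\frac{B}{2dw_l}\sin^2(a_lu))\dd u\le CB^{-1/2}$. H\"older's inequality with exponents $B/w_l$ now gives~\eqref{eq:box}.

Let $G_n=\{k:n\le B_k(1)<n+1\}$, and let $k'$ be its largest element. For $k\in G_n$ we have $\E|W_{k'}-W_k|^2<1$. By first entrance and Chebyshev's inequality,
$$
\P(|W_k|\le7\rho\text{ for some }k\in G_n)\le\tfrac43\,\P(|W_{k'}|\le7\rho+2)\le Cn^{-3/2}.
$$
Hence a.s.\ only finitely many flights of length at most $6\rho$ meet the ball $\{|x|\le\rho\}$.

Call the other flights long, and sort them into classes according to the interval $[2^b,2^{b+1})$ containing their length. Consider the $n$th long flight. Let $a$ be its length, and let it be the $i$th of its class. It can meet the ball only if it starts in one of $d$ boxes with half-sides $\rho,\dots,\rho,2a$. By~\eqref{eq:box}, this has probability at most $Cn^{-1}i^{-1/2}$.

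Suppose that the earlier long flights occupy $m\ge6d\ln n$ classes. Choose at least $m/3$ of these flights such that any two lengths differ by a factor of at least $4$. Distinct combinations of their lengths with coefficients $0,\pm1$ differ by more than $2\rho$. So, given all other flights, at most one combination puts a given coordinate of the starting point in $[-\rho,\rho]$. The $n$th long flight then meets the ball with probability at most $d(1-1/d)^{m/3}\le dn^{-2}$.

The remaining long flights with $N\le n<2N$ occupy $O(\ln N)$ classes. By the Cauchy--Schwarz inequality, their probabilities add up to at most $CN^{-1}\sqrt{N\ln N}$. This is summable over $N=2,4,8,\dots$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

We turn to the plane. The next theorem covers both models. Its hypothesis~\eqref{eq:L} is a slight strengthening of Lindeberg's condition.

\begin{thm}\label{th:W}
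Let $d=2$, $V(\infty)=\infty$ and
\begin{align}\label{eq:L}
\ell_j^2\ln V(u_j)=o(V(u_j))\quad\text{as }j\to\infty.
\end{align}
Consider Model B, or Model A under~\eqref{eq:R}. Define $s_k$ by $V(s_k)=4^k$. Then the walk is a.s.\ fully recurrent if $\sum_k4^{-k}\Cp[0,s_k]=\infty$, and a.s.\ transient otherwise.
\end{thm}
\begin{proof}
Let $A_k=[s_k,s_{k+1}]$. By monotonicity and subadditivity, the series converges if and only if $\sum4^{-k}\Cp A_k$ does. Let $m(t)=\max\{\ell_j:u_{j-1}\le t\}$. Condition~\eqref{eq:L} gives $V(u_{j-1})\sim V(u_j)$, and therefore $m(t)^2\ln V(t)=o(V(t))$.

Let $l$ be large, $s\le s_{l-1}$ and $t\in A_l$, so that $V(s,t)\ge4^{l-1}$. Cut off from $[s,t]$ as many consecutive intervals with $V=m(t)^2$ as possible. Each has length at least $m(t)$, so no cell overlaps more than two of them. By~\eqref{eq:cells}, their number is at least $c\,4^l/m(t)^2$, which grows faster than~$l$. Lemma~\ref{lem:U}(b) now shows that Lemma~\ref{lem:sm} applies with $\sigma=2^l$. By~\eqref{eq:s1} and Lemma~\ref{lem:hit}, $\P(H(A_l))\le C4^{-l}\Cp A_l$. This proves transience when the series converges.

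Next we estimate $p(t)$ for $t\in A_l$. In the formula~\eqref{eq:inv} for $\E\psi_\rho(Z(t))$, the integrand is non-negative for $|\theta|\le1/(8m(t)+\rho)$, by Lemma~\ref{lem:U}(c). It is at least $1/4$ for $|\theta|\le2^{-l-1}$, because $\varphi_{0,t}(\theta)\ge1-V(t)|\theta|^2/2$. The region $|\theta|>1/(8m(t)+\rho)$ contributes $O(8^{-l})$. With~\eqref{eq:s1} and~\eqref{eq:s2}, this gives
\begin{align}\label{eq:pV}
p(t)\asymp1/V(t).
\end{align}

Suppose that the series diverges, and let $X_k=X(\mu_{A_k})$ for large $k$. Then $\E X_k\asymp4^{-k}\Cp A_k$, and $\E X_k^2\le C\E X_k$ by Lemma~\ref{lem:hit}. This controls $\Cov(X_k,X_l)$ for $|k-l|\le1$. For $l\ge k+2$, \eqref{eq:s3} and~\eqref{eq:cap} give
$$
\Cov(X_k,X_l)\le C\,\E X_k\cdot2^k8^{-l}\Cp A_l\le C2^{k-l}\,\E X_k .
$$
Hence~\eqref{eq:Cheb} holds.
\end{proof}

\begin{cor}\label{cor:int}
Let $d=2$. Suppose that, for some $\alpha<1$ and all $t\ge t_0>1$, we have $t^{-\alpha}\le\l(t)\le C$ and $\l(s)\asymp\l(t)$ for $t\le s\le2t$. Then in both models the walk is a.s.\ fully recurrent if
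$$
\int^\infty\frac{\mathrm dt}{\big(1+\l(t)\ln t\big)\int_{t_0}^t\mathrm ds/\l(s)}=\infty,
$$
and a.s.\ transient otherwise. In particular, for $\l(t)=(\ln t)^{-\beta}$, $\beta\ge0$, it is transient if and only if $\beta>1$.
\end{cor}
\begin{proof}
For large $j$ we have $\l\asymp1/\ell_j$ on $\Delta_j$, which gives~\eqref{eq:R}. By~\eqref{eq:cells}, $V(t)\asymp\int_{t_0}^t\mathrm ds/\l(s)\ge ct/\l(t)$ for large $t$, which gives~\eqref{eq:L}. Let $w(t)=1/(1+\l(t)\ln t)$. It is enough to prove that $\Cp[0,T]\asymp\int_{t_0}^Tw$ for large $T$, since the series of Theorem~\ref{th:W} is then comparable to $\int^\infty w/V$.

For $s,t\in[T,2T]$, formula~\eqref{eq:V} gives $1/(1+V(s,t))\asymp k(|t-s|)$, where
$$
k(u)=\frac1{1+\min\{u^2,u/\l(T)\}},\qquad\int_0^Tk(u)\dd u\asymp\frac1{w(T)} .
$$
A probability measure $\mu$ on $[T,2T]$ satisfies $(\mu\otimes\mu)\{|s-t|\le u\}\ge u/(2T)$ for $u\le T$. As $k$ is decreasing, $\En(\mu)\ge c/(Tw(T))$. So $\Cp[T,2T]\le CTw(T)$, and subadditivity gives the upper bound.

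For the lower bound, note that $\int_{t_0}^t w(s)(1+V(s,t))^{-1}\dd s\le C$. Indeed, the last display applies on $[t/2,t]$, and $V(s,t)\ge ct$ for $s\le t/2$. Hence the measure $w(t)\dd t$ on $[t_0,T]$ has energy at most $C\int_{t_0}^Tw$.
\end{proof}

\begin{rema}
The expected occupation time does not determine the type. On $[2^m,2^{m+1})$ let $\l=2^{-k/2}$, where $k$ is the distance from $m$ to the nearest perfect square. Then $V(t)\asymp t/\l(t)$. By~\eqref{eq:pV} and $\sum\l(2^m)=\infty$, the expected time spent in any disc is infinite. Nevertheless the walk is transient, because $\sum\min\{\l(2^m),1/m\}<\infty$. Compare \cite[Section~3]{BPP}.
\end{rema}

For a general rate we have the following analogue of the Martin capacity criterion of~\cite{BPP}. The additional step in its proof is a comparison between discs of different radii.

\begin{thm}\label{th:Martin}
In Model A with $d=2$ and any rate, transience has probability $0$ or $1$. It has probability $1$ if and only if, for every $\rho>0$,
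\begin{align}\label{eq:Martin}
\lim_{T\to\infty}\ \inf_\mu\iint_{s\le t}\frac{g_{2\rho}(s,t)}{g_\rho(0,t)}\,\mu(\mathrm ds)\,\mu(\mathrm dt)=\infty,
\end{align}
where $\mu$ ranges over the probability measures on $\{t\ge T:g_\rho(0,t)>0\}$, and $\inf\emptyset=\infty$.
\end{thm}
\begin{proof}
For any $T$, transience depends only on the Poisson points after $T$ and the directions chosen at them. So Kolmogorov's zero-one law applies.

Suppose that the limit is less than $K<\infty$ for some $\rho$. For each $T$ choose $\mu$ whose double integral is less than $K$. The variable $\int{\bf 1}_{\{|Z(t)|\le\rho\}}\,g_\rho(0,t)^{-1}\mu(\mathrm dt)$ has mean $1$, and by~\eqref{eq:sym} its second moment is at most $2K$. Thus $\P(H([T,\infty)))\ge1/(2K)$ for all $T$, and the walk is not transient.

Conversely, suppose that the walk is a.s.\ not transient. Choose $r$ such that, with probability at least $1/2$, $|Z(t)|\le r/2$ at arbitrarily large times. Let $\mathcal T=\{t:g_{7r}(0,t)\ge324\,g_{3r}(0,t)\}$. For a finite set $\mathcal T'\subset\mathcal T$, let $h(x)$ be the probability that $|x+Z(t)|\le2r$ for some $t\in\mathcal T'$. Decomposing according to the last such $t$ gives
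$$
\int_{|x|\le a}h(x)\dd x=\sum_{t\in\mathcal T'}\sum_v\int_{|y|\le2r}\P(|Z(t)-y|\le a,\ \f(t)=v)\,q(t,y,v)\dd y,
$$
where $q(t,y,v)$ is the probability of no later visit from position $y$ and direction $v$ at time $t$. By symmetry, the first factor of the integrand is at most $g_{3r}(0,t)/4$ for $a=r$, and at least $g_{7r}(0,t)/4$ for $a=9r$. Therefore
$$
\pi r^2\,\P(|Z(t)|\le r\text{ for some }t\in\mathcal T')\le\int_{|x|\le r}h\le\frac1{324}\int_{|x|\le9r}h\le\frac{\pi r^2}4 .
$$
Letting $\mathcal T'$ increase to a dense subset of $\mathcal T$, we get $\P(|Z(t)|\le r/2\text{ for some }t\in\mathcal T)\le1/4$.

Now let $\nu$ be the law of the first $t\ge T$ with $|Z(t)|\le r/2$, restricted to $[T,\infty)\setminus\mathcal T$. Its mass is at least $1/4$. By~\eqref{eq:sym}, for $t\notin\mathcal T$,
$$
\int_{s\le t}g_{6r}(s,t)\,\nu(\mathrm ds)\le g_{7r}(0,t)<324\,g_{3r}(0,t).
$$
Normalizing $\nu$ shows that for $\rho=3r$ the infimum in~\eqref{eq:Martin} is at most $4\cdot324$ for all $T$.
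\end{proof}

\begin{exa}\label{ex:01}
In Model A, $\rho$-recurrence can have probability strictly between $0$ and $1$. Let $d=2$ and $\varepsilon_n=2^{-n}/20$. Let $\l=1$ on $[0,1)$, $\l=1/\varepsilon_n$ on $[n,n+\varepsilon_n]$ for $n\ge1$, and $\l=0$ elsewhere. Let $Y(t)$, $t\ge1$, start at the origin and have velocity $\f(n+\varepsilon_n)$ on $[n,n+1)$. Then $|Z(t)-Z(1)-Y(t)|\le1/10$.

The path $Y$ follows the edges of $\Z^2$. It returns to the origin infinitely often, since at its updates it is a centred lattice walk with finite variance. So $Z$ is $\frac14$-recurrent a.s.\ on the event $|Z(1)|<1/10$. It is not $\frac14$-recurrent on the event $|Z(1)-(\frac12,\frac12)|<1/10$, although it is $1$-recurrent there. Both events have positive probability.
\end{exa}

\section{Analysis of Model B}
In this section the rate is arbitrary, subject to $V(\infty)=\infty$.

\begin{thm}\label{th:B3}
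Let $d\ge3$ and $V(\infty)=\infty$. Then the walk in Model B is transient a.s.
\end{thm}
\begin{proof}
Condition on the Poisson points. The function $h(x)=\min\{1,|x|^{-1/2}\}$ is superharmonic, so $h(W_k)$ is a convergent supermartingale. The steps are independent and symmetric, and $\sum a_k^2=\infty$, so $W_k$ is a.s.\ unbounded. Hence $|W_k|\to\infty$.

Let $|W_k|=R\ge2\max\{1,\rho\}$. The $k$th flight can meet $\{|x|\le\rho\}$ only if $a_k\ge R/2$, and it then does so with probability at most $C/R$. Spherical means of $h$ decrease with the radius, and $h$ is strictly superharmonic outside the unit ball. By scaling, the expected decrease of $h$ during such a flight is at least $cR^{-1/2}$. The total expected decrease is at most $1$, so the expected number of these flights that meet the ball is finite.
\end{proof}

In the plane, we use the fact that a single long flight already spreads out the position.

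\begin{lemma}\label{lem:ray}
In Model B with $d=2$, for $s<t$ and $r>0$,
\begin{align}\label{eq:poly}
|\varphi_{s,t}(\theta)|\le C\big(V(s,t)|\theta|^2\big)^{-1/4},\qquad g_r(s,t)\le C\big(r^2/V(s,t)\big)^{1/4}.
\end{align}
If $\Lambda(t)-\Lambda(s)\le1$, then $\P(H([s,t]))\le CV(s)^{-1/8}$.
\end{lemma}
\begin{proof}
By~\eqref{eq:Bes}, $|\varphi_{s,t}(\theta)|\le\E(Q([s,t])|\theta|^2)^{-1/4}$. Lemma~\ref{lem:Q} and Jensen's inequality give the first bound. The second follows by~\eqref{eq:psi} and~\eqref{eq:inv}.

For the last claim, put $r=V(s)^{1/4}$; we may assume that $r>\rho$. For $u\ge s$ we have $\P(|Z(u)|\le r)\le CV(s)^{-1/8}$. As in~\cite{BV}, a uniformly directed ray from a point of norm greater than $r$ meets the disc $\{|x|\le\rho\}$ with probability at most $\rho/r$. So the expected number of flights that start during $(s,t]$ and meet the disc is at most
$$
\int_s^t\l(u)\big(\P(|Z(u)|\le r)+\rho/r\big)\dd u\le CV(s)^{-1/8}.
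$$
Let $W$ be the starting point of the flight in progress at time $s$. The direction of this flight is independent of $W$. If the flight meets the disc at or after time $s$, then $|Z(s)|\le\max\{|W|,\rho\}$ by convexity. So either $|Z(s)|\le r$, or $|W|>r$ and the ray from $W$ meets the disc. Both events have probability at most $CV(s)^{-1/8}$.
\end{proof}

\begin{thm}\label{th:main}
Consider Model B with $d=2$ and any rate such that $V(\infty)=\infty$. Let $t_1=0$ and $V(t_n,t_{n+1})=n$. Then the walk is a.s.\ fully recurrent if
$$
\sum_{n}\frac{\Cp[t_n,t_{n+1}]}{n}\;\P\left(|Z(t_n)|\le\sqrt n\right)=\infty,
$$
and a.s.\ transient otherwise.
\end{thm}
\begin{proof}
Call $I_n=[t_n,t_{n+1}]$ the $n$th \emph{block}. Put
$$
\kappa_n=\Cp I_n,\qquad q_n=g_{\sqrt n}(0,t_n),\qquad x_n=\kappa_nq_n/n .
$$
We have $|I_n|\ge\sqrt n$, and $\kappa_n\le Cn/\ln n$ for $n\ge2$ by~\eqref{eq:cap}. Superadditivity and the triangle inequality give
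\begin{align}\label{eq:blocks}
\sum_{k=n}^{m-1}k\le V(t_n,t_m)\le(m-n)^2m,\qquad n<m.
\end{align}
Below, $N$ and $M$ are sufficiently large powers of two, and $\B_N=\{N,\dots,2N-1\}$. Note that $V(t_N)\ge cN^2$.

A block, or its index, is \emph{bad} if the block lies in the closure of one cell, and \emph{good} otherwise. No cell overlaps more than two good blocks. The \emph{rank} of a good $n\in\B_N$ is the number of good indices in $\B_N$ smaller than $n$.

Suppose that $[s,t]$ contains $i\ge\ln^2N$ good blocks with indices in $\B_N$. Lemma~\ref{lem:U}(b) gives
\begin{align}\label{eq:good}
\|U_{s,t}(\theta)\|\le C\big(e^{-ciN|\theta|^2}+N^{-3}\big).
\end{align}
If also $V(s,t)\ge cN^2$, then taking a geometric mean with~\eqref{eq:poly} gives
$$
|\varphi_{s,t}(\theta)|\le Ce^{-ciN|\theta|^2}(N|\theta|)^{-1/4}+CN^{-3}.
$$
By~\eqref{eq:inv}, for $r\ge\rho$ we therefore have
\begin{align}\label{eq:g}
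g_r(s,t)\le\frac{Cr^2}{iN},\qquad\text{and}\qquad g_r(s,t)\le\frac{Cr^2}{iN}\Big(\frac iN\Big)^{1/8}\quad\text{if }V(s,t)\ge cN^2 .
\end{align}

Call a set of indices \emph{negligible} if $\sum x_n$ over the set is finite and a.s.\ only finitely many of the corresponding events $H(I_n)$ occur. We first discard two negligible sets.

\medskip\noindent
\emph{Step 1: the bad indices are negligible.} For each cell whose closure contains a bad block with index in $\B_N$, let $K$ be the union of all such blocks. There are at most $N$ of these intervals, and $\sqrt N\le|K|\le CN^{3/2}$ by~\eqref{eq:cells} and~\eqref{eq:blocks}. Sort them into $O(\ln N)$ classes $a\le|K|<2a$, where $a=2^b\sqrt N$.

Suppose that $K$ is preceded by $i\ge\ln^2N$ members of its class. By Lemma~\ref{lem:U}(b), Lemma~\ref{lem:sm} applies to $[0,t]$, $t\in K$, with $\sigma^2=ia^2\le CN^4$. So $g_r(0,t)\le Cr^2/(ia^2)$. By Lemma~\ref{lem:hit} and the second bound in~\eqref{eq:cap},
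$$
\P(H(K))+\sum_{I_n\subset K}x_n\le\frac C{ia}.
$$
These terms add up to $O(N^{-1/2}\ln N)$.

There are $O(\ln^3N)$ other intervals $K$. For each of them, $\P(H(K))\le CN^{-1/4}$ by Lemma~\ref{lem:ray}. The times $t_n$, $n\in\B_N$, are at least $\sqrt N$ apart, so each flight contains at most three of them with $|Z(t_n)|\le\sqrt{2N}$. On average two flights overlap a cell, so $\sum_{I_n\subset K}q_n\le6$. A bad block has $\kappa_n\le4|I_n|\le C\sqrt N$, and therefore $\sum_{I_n\subset K}x_n\le CN^{-1/2}$. The total contribution of $\B_N$ is $O(N^{-1/4}\ln^3N)$, which is summable over powers of two.

\medskip\noindent
\emph{Step 2: a set of good indices with $O(N^{9/10})$ elements in each $\B_N$ is negligible.} If $n\in\B_N$ has rank $i\ge\ln^2N$, then~\eqref{eq:g} and Lemma~\ref{lem:hit} give
$$
x_n+\P(H(I_n))\le Ci^{-1}(i/N)^{1/8}.
$$
The sum of these bounds over $O(N^{9/10})$ distinct ranks is $O(N^{-1/80})$. For each of the $O(\ln^2N)$ smaller ranks, \eqref{eq:poly} gives $x_n\le Cq_n\le CN^{-1/4}$. Also, by first entrance, \eqref{eq:sym} and Chebyshev's inequality,
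$$
\P(H(I_n))\le\tfrac43\,\P(|Z(t_{n+1})|\le\rho+2\sqrt n)\le CN^{-1/4}.
$$
Again the totals are summable over $N$.

\medskip\noindent
\emph{Step 3: regular indices and transience.} Let $L_N=\lfloor N^{1/5}\rfloor$. Call a good $n\in\B_N$ \emph{regular} if its rank is at least $N^{9/10}$ and at least $N^{1/10}$ of the indices $n-L_N,\dots,n-1$ are good. Cut $\B_N$ into \emph{stretches} of $L_N$ consecutive indices, the last possibly shorter. In each stretch, at most $N^{1/10}+1$ good indices violate the second requirement. So $\B_N$ contains $O(N^{9/10})$ good indices that are not regular. By Steps 1 and 2, the non-regular indices are negligible.

Let $n\in\B_N$ be regular. By~\eqref{eq:good},
\begin{align}\label{eq:sigma}
\text{Lemma~\ref{lem:sm} applies with }\sigma=N^{19/20}\text{ whenever }s\le t_N\text{ and }t\ge t_n .
\end{align}
Here $\sigma^{-3}=N^{-2.85}$. For $t_n\le t\le t_{n+L_N}$ we have $\sqrt{V(t_n,t)}\le CN^{0.7}$. So for these $t$, and for $\rho\le r\le2\sqrt n$, the bounds~\eqref{eq:s2} give
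\begin{align}\label{eq:flat}
p(t)=p(t_n)+O(n^{-2.1}),\qquad\E\psi_r(Z(t))=p(t_n)+O(n^{-2.1}).
\end{align}
Put $\pi_n=p(t_n)+n^{-2.1}$. By~\eqref{eq:flat} and~\eqref{eq:psi},
$$
\pi_n\asymp q_n/n+n^{-2.1},\qquad\sup_{t\in I_n}g_{2\rho}(0,t)\le C\pi_n,
$$
and $\pi_n\asymp\pi_m$ for regular $n,m$ in the same stretch. Since $\sum\kappa_nn^{-2.1}<\infty$, the series $\sum x_n$ converges if and only if $\sum_{n\text{ regular}}\pi_n\kappa_n$ does. Lemma~\ref{lem:hit} gives $\P(H(I_n))\le C\pi_n\kappa_n$ for regular $n$. As $\rho$ is arbitrary, convergence implies transience.

\medskip\noindent
\emph{Step 4: recurrence.} Suppose that the series diverges. From now on all indices are large and regular. Let $X_n=X(\mu_{I_n})$. By~\eqref{eq:flat}, $\E X_n=\pi_n\kappa_n+O(n^{-1.1})$. To verify~\eqref{eq:Cheb}, it suffices to show that, uniformly in $k$,
\begin{align}\label{eq:goal}
\sum_{n\le m\le k}\Cov(X_n,X_m)\le C\sum_{n\le k}\pi_n\kappa_n .
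\end{align}
Let $m\in\B_M$. We distinguish three kinds of pairs, and for the first two we bound the covariance by $\E X_nX_m$.

(i) \emph{Pairs with $m-n\le L_M$.} Since $m$ is regular, $n\in\B_M$, and the two indices lie in the same or in adjacent stretches. Let $\mathcal S$ be the set of regular indices up to $k$ that have a given parity and lie in a given stretch. By~\eqref{eq:blocks} and $\kappa_m\le CM/\ln M$,
$$
\En\Big(\sum_{n\in\mathcal S}\mu_{I_n}\Big)\le2\sum_{n\in\mathcal S}\kappa_n+2\sum_{n,m\in\mathcal S,\ n<m}\frac{\kappa_n\kappa_m}{(m-n-1)M}\le C\sum_{n\in\mathcal S}\kappa_n .
$$
Lemma~\ref{lem:hit} and~\eqref{eq:flat} give $\E(\sum_{\mathcal S}X_n)^2\le C\sum_{\mathcal S}\pi_n\kappa_n$. Each set $\mathcal S$ is paired with at most six such sets, and $X_n\ge0$. So these pairs satisfy~\eqref{eq:goal}.

(ii) \emph{Pairs with $m-n>L_M$ and $m\le n^3$.} Fix $n$. By~\eqref{eq:two},
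$$
\E X_nX_m\le C\pi_n\kappa_n\,y_m,\qquad\text{where }y_m=\kappa_m\sup_{s\in I_n,\,t\in I_m}g_{2\rho}(s,t).
$$
Let $i$ be the number of good indices of $\B_M$ strictly between $n$ and $m$. Regularity of $m$ gives $i\ge M^{1/10}$, and different $m\in\B_M$ give different $i$. By the first bound in~\eqref{eq:g}, the sum of $y_m$ over these $m\in\B_M$ is at most $\frac C{\ln M}\sum_{i\le M}\frac1i\le C$. We use this for the at most three values of $M$ below $4n$.

If $M\ge4n$, then $V(s,t)\ge cM^2$ by~\eqref{eq:blocks}, and the second bound in~\eqref{eq:g} shows that the sum is at most $C/\ln M\le C/\ln n$. There are $O(\ln n)$ values $M\le n^3$. Altogether $\sum_my_m\le C$, as required.

(iii) \emph{Pairs with $m>n^3$.} For $s\in I_n$ we have $s\le t_M$ and $V(s)\le Cn^3\le CM$. By~\eqref{eq:sigma} and~\eqref{eq:s3},
$$
\Cov(X_n,X_m)\le C\pi_n\kappa_n\,\kappa_m\sqrt M\,M^{-2.85}\le C\pi_n\kappa_n\,m^{-1.35},
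$$
which is summable in $m$. This proves~\eqref{eq:goal} and the theorem.
\end{proof}

\begin{exa}\label{ex:AB}
For $d=2$ there is a rate with values in $\{0,1\}$ for which Model A is a.s.\ $1$-recurrent and Model B is a.s.\ transient. We build it in stages. Let stage $k$ begin at time $b_k$. By Corollary~\ref{cor:int}, there is $D_k$ such that Model A with $\l\equiv1$, started in any direction within distance $b_k+1$ of the origin, visits the unit disc by time $D_k$ with probability at least $1/2$. Put $R_k=4^k(D_k+1)$. Stage $k$ consists of four periods, with lengths $R_k,1,R_k,D_k$ and rates $0,1,0,1$.

In Model A, given the past, the directions in the first and third periods are opposite with probability $(1-e^{-1})/4$. The two displacements then cancel. So each stage contains a visit to the unit disc with conditional probability at least $(1-e^{-1})/8$, and there are infinitely many visits a.s.

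In Model B, Lemma~\ref{lem:ray} bounds the probability of visiting $\{|x|\le\rho\}$ during the first three periods by $CR_{k-1}^{-1/4}$. A visit during the fourth requires $|Z|\le D_k+\rho$ at its start. By~\eqref{eq:poly}, this has probability at most $C2^{-k}$. Both bounds are summable.
\end{exa}

\begin{exa}\label{ex:W}
Condition~\eqref{eq:L} cannot be dropped from Theorem~\ref{th:W}, even in Model B. Let $R_2=1$ and $R_k=R_{k-1}(\ln k)^{1/4}$, so that $\ln R_k\asymp k\ln\ln k$. Stage $k\ge3$ consists of a period of rate~$0$ and length $R_k$, followed by a period $K_k$ of rate $1$ and length $R_{k-1}^2$. Then $V(t)\asymp R_k^2$ on $K_k$, and $\Cp K_k\asymp R_{k-1}^2/\ln R_k$. The series of Theorem~\ref{th:W} therefore diverges, by comparison with $\sum1/(k\sqrt{\ln k}\,\ln\ln k)$.

Let $t\in K_k$. One flight in $[0,t]$ covers the period of rate $0$ in stage $k$; consider all the others. By the fourth-moment bound for i.i.d.\ sums, applied to the Poisson gaps, the following holds outside an event of probability $O(R_k^{-3})$: their squared lengths add up to at most $CR_{k-1}^2$, and at least $cR_{k-2}^2$ of them have length at least $1$. Divide these flights into two groups that share those of length at least $1$ as evenly as possible.

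Given the Poisson points, the displacements of the two groups are independent. Each has density at most $CR_{k-2}^{-2}$, by~\eqref{eq:Bes}. By Hoeffding's inequality, each exceeds $R_k/3$ in norm with probability at most $4e^{-c\sqrt{\ln k}}$. If $|Z(t)|\le2\rho$ and $k$ is large, one of them must do so. Using the density of the other, we obtain
$$
g_{2\rho}(0,t)\le CR_{k-2}^{-2}\,e^{-c\sqrt{\ln k}}+CR_k^{-3}.
$$
By Lemma~\ref{lem:hit}, $\P(H(K_k))\le Ck^{-1}\sqrt{\ln k}\,e^{-c\sqrt{\ln k}}+C/R_k$, which is summable. Lemma~\ref{lem:ray} gives a summable bound for the periods of rate $0$. Hence the walk is transient.
\end{exa}

\section*{Appendix: comparison of energies}
\begin{proof}[Proof of Lemma~\ref{lem:En}]
We use a standard consequence of Parseval's identity. For a finite measure $m$ on $\R^2$ and $R>0$,
\begin{align}\label{eq:Pars}
R^2\int_{|\theta|\le1/R}|\hat m(\theta)|^2\dd\theta\asymp(m\otimes m)\{|x-y|\le R\}\asymp\sum_{\square}m(\square)^2,
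\end{align}
where the sum is over the squares of a grid of mesh $R$ and the constants are absolute. In particular, these quantities change by a bounded factor when $R$ does. Let $F_\mu(\theta)=\int e^{\ii\theta\cdot Z(t)}\mu(\mathrm dt)$. Applying~\eqref{eq:Pars} to the image of $\mu$ under $Z$ gives
$$
\iint g_r(s,t)\,\mu(\mathrm ds)\,\mu(\mathrm dt)\asymp\mathcal W:=\int_{|\theta|\le1}\E|F_\mu(\theta)|^2\dd\theta .
$$
Put $y=(\mu\otimes\mu)\{|s-t|\le1\}$. Since the speed is one, $y\le C\mathcal W$ and $y\le2\En(\mu)$. Also $(\mu\otimes\mu)\{|s-t|\le R\}\le CRy$ for $R\ge1$.

Fix $R\in\{1,2,4,\dots\}$, and let $\mathcal A_R=\{\theta:1/(2R)<|\theta|\le1/R\}$. We will prove that
\begin{align}\label{eq:ann}
c\,\frac{S_\mu(R)}{R^2}-\frac{Cy}R\le\int_{\mathcal A_R}\E|F_\mu|^2\dd\theta\le C\,\frac{S_\mu(R)}{R^2}+\frac{Cy}R .
\end{align}
Summing over $R$ and using~\eqref{eq:dyadic} and the two bounds on $y$, we then get $\mathcal W\asymp\En(\mu)$.

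Call a cell \emph{long} if its length is at least $R/8$, and \emph{marked} if it is long or adjacent to a long cell. Write $\mu=\mu'+\mu''$, where $\mu''$ is the restriction of $\mu$ to the marked cells. Let $\mathcal P(a)$ be the partition of $[0,\infty)$ into consecutive half-open intervals with $V=a^2$. Throughout, $\theta\in\mathcal A_R$.

If $\nu_1$ lives on $[0,s]$ and $\nu_2$ on $[t,\infty)$, where $s\le t$, then
\begin{align}\label{eq:corr}
|\E\,\overline{F_{\nu_1}}F_{\nu_2}|\le\|U_{s,t}\|\,\|F_{\nu_1}\|_2\,\|F_{\nu_2}\|_2 .
\end{align}
Indeed, $\E[F_{\nu_2}\mid\F_t]=e^{\ii\theta\cdot Z(t)}h(\f(t))$ for some $h$ with $\|h\|_2\le\|F_{\nu_2}\|_2$, and then $\E[F_{\nu_2}\mid\F_s]=e^{\ii\theta\cdot Z(s)}U_{s,t}h(\f(s))$.

\medskip\noindent
\emph{The marked part.} Between the $i$th and the $i'$th marked cells there are at least $|i-i'|/3-1$ long cells. By Lemma~\ref{lem:U}(b) and~\eqref{eq:corr}, the correlations between marked cells decay exponentially in $|i-i'|$. Hence
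$$
\E|F_{\mu''}|^2\le C\sum_{\Delta_j\text{ marked}}\E|F_{\mu|\Delta_j}|^2 .
$$
Over $\Delta_j$ the path consists of $n_j$ straight segments, where $\E n_j=2$. Apply the Cauchy--Schwarz inequality, and then~\eqref{eq:Pars} to each segment. This gives
$$
\int_{\mathcal A_R}|F_{\mu|\Delta_j}|^2\dd\theta\le Cn_jR^{-2}\,(\mu\otimes\mu)\{s,t\in\Delta_j:|s-t|\le R\}.
$$
Therefore $\int_{\mathcal A_R}\E|F_{\mu''}|^2\dd\theta\le Cy/R$. The area of $\mathcal A_R$ is of order $R^{-2}$, so~\eqref{eq:ann} will follow from
\begin{align}\label{eq:unm}
c\,S_\mu(R)-CRy\le\E|F_{\mu'}|^2\le CS_\mu(R).
\end{align}

\medskip\noindent
\emph{The upper bound in~\eqref{eq:unm}.} An interval $K\in\mathcal P(R)$ with $\mu'(K)>0$ has length at least $R$ and meets a cell shorter than $R/8$. It is therefore not contained in a cell, and no cell overlaps more than two such intervals. By Lemma~\ref{lem:U}(b) and~\eqref{eq:corr},
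$$
\E|F_{\mu'}|^2\le C\sum_{K\in\mathcal P(R)}\mu'(K)^2\le CS_\mu(R).
$$

\medskip\noindent
\emph{The lower bound in~\eqref{eq:unm}.} Call the maximal intervals made of unmarked cells \emph{runs}, and list them as $[v_b,w_b)$, $b=1,2,\dots$. If the last run is unbounded, cut it off beyond the support of $\mu$. Let $G_b=F_{\mu|[v_b,w_b)}$. Consider the martingale
$$
M_t=\E[F_{\mu'}\mid\F_t]=\int_{[0,t)}e^{\ii\theta\cdot Z(u)}\mu'(\mathrm du)+e^{\ii\theta\cdot Z(t)}h_t(\f(t)),
$$
where the functions $h_t$ are deterministic by the Markov property.

The gap between two runs carries no $\mu'$-mass, so $h_{w_b}=U_{w_b,v_{b+1}}h_{v_{b+1}}$. The gap contains a long cell together with both its neighbours, so $\|U_{w_b,v_{b+1}}\|\le1-c$ by Lemma~\ref{lem:U}(a). Consequently
$$
\E|M_{v_{b+1}}-M_{w_b}|^2=\|h_{v_{b+1}}\|_2^2-\|h_{w_b}\|_2^2\ge c\big(\|h_{v_{b+1}}\|_2^2+\|h_{w_b}\|_2^2\big).
$$
Also $\E|M_{v_1}|^2=\|h_{v_1}\|_2^2$, and $h_{w_b}=0$ if run $b$ is the last. By the formula for $M_t$,
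$$
\|G_b\|_2\le\|M_{w_b}-M_{v_b}\|_2+\|h_{v_b}\|_2+\|h_{w_b}\|_2 .
$$
Martingale increments are orthogonal, so $\sum_b\E|G_b|^2\le C\,\E|F_{\mu'}|^2$.

For $s\le t$ in the same run, $\varphi_{s,t}(\theta)>0$ by Lemma~\ref{lem:U}(c), and $\varphi_{s,t}(\theta)\ge1/2$ if $V(s,t)\le R^2$. Expanding $\E|G_b|^2$, we obtain
\begin{align}\label{eq:runs}
(\mu\otimes\mu)\{s,t\text{ lie in the same run and }V(s,t)\le R^2\}\le C\,\E|F_{\mu'}|^2 .
\end{align}

Finally, by~\eqref{eq:cells}, no $K\in\mathcal P(R/16)$ contains a long cell. So $K$ meets at most one run and at most four marked cells, and it meets each cell in an interval of length at most $R$. Splitting $K$ into these five or fewer parts and using~\eqref{eq:runs}, we get
$$
\sum_{K\in\mathcal P(R/16)}\mu(K)^2\le C\,\E|F_{\mu'}|^2+CRy .
$$
By superadditivity, two times with $V(s,t)\le R^2$ are separated by at most $256$ members of $\mathcal P(R/16)$. Hence the left-hand side is at least $cS_\mu(R)$, which proves~\eqref{eq:unm}.
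\end{proof}

\begin{thebibliography}{9}
\bibitem{Beck} J.~Beck. Recurrence of inhomogeneous random walks. \emph{Period. Math. Hungar.} 74 (2017).

\bibitem{BPP} I.~Benjamini, R.~Pemantle and Y.~Peres. Martin capacity for Markov chains. \emph{Ann. Probab.} 23 (1995), 1332--1346.

\bibitem{BV} S.~Bhattacharya and S.~Volkov. Transience of continuous-time conservative random walks. arXiv:2306.10846 (2023).

\bibitem{BV2} S.~Bhattacharya and S.~Volkov. Two-dimensional Rademacher walk. arXiv:2506.16259 (2025).

\bibitem{CLOR} P.~C\'enac, B.~de Loynes, Y.~Offret and A.~Rousselle. Recurrence of multidimensional persistent random walks. Fourier and series criteria. arXiv:1712.02999 (2017).

\bibitem{EV} J.~Engl\"ander and S.~Volkov. Conservative random walk. \emph{Electron. J. Probab.} 27 (2022), no.~138, 1--29.

\bibitem{Es} C.-G.~Esseen. On the Kolmogorov--Rogozin inequality for the concentration function. \emph{Z. Wahrsch. Verw. Gebiete} 5 (1966), 210--216.

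\bibitem{HP} L.~Herv\'e and F.~P\`ene. On the recurrence set of planar Markov random walks. arXiv:1203.0446 (2012).

\bibitem{La} J.~Lamperti. Wiener's test and Markov chains. \emph{J. Math. Anal. Appl.} 6 (1963), 58--66.
\end{thebibliography}

\end{document}
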